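\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\half}{\frac{1}{2}}

\title{{\bf Stabilization of the cohomologies of grading-restricted vertex algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a grading-restricted vertex algebra $V$ together with a module $W$.
We show that, in every degree $n$, Huang's cohomologies $H^{n}_{m}(V,W)$ with
$m\ge 2$ are all equal to $H^{n}_{\infty}(V,W)$, which embeds in
$H^{n}_{1}(V,W)$. In degree two we obtain inclusions
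$H^{2}_{\infty}(V,W)\subseteq H^{2}_{1}(V,W)\subseteq H^{2}_{\half}(V,W)$ and
determine the square-zero extensions that each term classifies. For a vertex
operator algebra of CFT type, $H^{2}_{1}(V,W)$ classifies all square-zero
extensions. We also show that both inclusions can be strict when $W=V$, the
first one even for a vertex operator algebra of CFT type. In particular, the
bound $m\ge 2$ is optimal.
\end{abstract}

\section{Introduction}

This paper concerns the cohomology theory constructed by Huang in \cite{H1}
and interpreted by him in low degrees in \cite{H2}. We determine how far the
theory depends on the convergence condition imposed on cochains.

Throughout, $V$ denotes a grading-restricted vertex algebra, $W$ a
grading-restricted $V$-module and $T$ the operator $L(-1)$. We take $W$ to be
graded by integral eigenvalues of $L(0)$. This loses nothing, since cochains
take their values in the completion of the submodule spanned by such
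eigenvectors. For $m\in\Z_{+}$, let $C^{n}_{m}(V,W)$ be Huang's space of
$n$-cochains composable with $m$ vertex operators, and let
$C^{n}_{\infty}(V,W)$ be the intersection of these spaces. The cohomology
$H^{n}_{m}(V,W)$ is the space of cocycles in $C^{n}_{m}(V,W)$ modulo
$\delta C^{n-1}_{m+1}(V,W)$, and similarly for $m=\infty$. Thus there are maps
$$H^{n}_{\infty}(V,W)\to\cdots\to H^{n}_{3}(V,W)\to H^{n}_{2}(V,W)\to H^{n}_{1}(V,W).$$
For $n=2$ the sequence continues to a space $H^{2}_{\half}(V,W)$, in whose
definition only certain sums of two compositions have to converge.

Huang proved in \cite{H2} that $H^{1}_{m}(V,W)$ is the space of derivations,
so that it does not depend on $m$. He also described $H^{2}_{\half}$ by
square-zero extensions and first order deformations; see \cite{L} and
\cite{BDHK} for versions without gradings. Kovalchuk and Qi
\cite[Theorem 5.15]{KQ} obtained $H^{2}_{\infty}(V,V)\simeq H^{2}_{\half}(V,V)$
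for freely generated $V$, and suggested that the composability conditions might
be strengthened in a natural way. For extensions of modules, a sufficient
condition for composability was given by Huang and Qi \cite{HQ}.

Our first result extends the independence of $m$ from degree one to all
degrees, with no hypothesis on the algebra or the module.

\begin{thm}\label{stable}
For all $V$, $W$ and $n\in\Z_{+}$, we have $C^{n}_{m}(V,W)=C^{n}_{\infty}(V,W)$
for $m\ge 3$. The natural map $H^{n}_{\infty}(V,W)\to H^{n}_{m}(V,W)$ is an
isomorphism for $m\ge 2$ and is injective for $m=1$.
\end{thm}

By a {\it locality function} we mean a symmetric function $N:V\times V\to\N$
such that $x^{N(u,v)}Y_{V}(u,x)v\in V[[x]]$. Given $N$, a finite ordered set
$A$ and vectors $u_{a}\in V$ for $a\in A$, put
$$X_{A}(z)=E\Big(\prod_{a\in A}Y_{V}(u_{a},z_{a})\one\Big),\qquad
p_{A}=\prod_{a<b}(z_{a}-z_{b})^{N(u_{a},u_{b})}.$$
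Here $E$ denotes the rational function determined by a series, as in
\cite{H1}. The product $p_{A}X_{A}$ is a power series with coefficients in $V$.

\begin{defn}
{\rm Let $0\to W\to\Lambda\to V\to 0$ be a square-zero extension. A
{\it section} is a weight-preserving linear right inverse $s$ of
$\Lambda\to V$ which commutes with $T$. It is {\it $k$-local} if there is a
locality function $N$ such that
\begin{equation}\label{local-section}
\prod_{a\in A}(x-z_{a})^{N(u,u_{a})}\;Y_{\Lambda}(s(u),x)\,s(p_{A}X_{A})
\in\Lambda[[x,z]]
\end{equation}
whenever $|A|\le k$ and $u,u_{a}\in V$.}
\end{defn}

A section $s$ gives the $2$-cocycle
\begin{align}
\Phi_{s}(u,v;z_{1},z_{2})={}&E\big(Y_{\Lambda}(s(u),z_{1})Y_{\Lambda}(s(v),z_{2})\one\big)\nonumber\\
&-s\big(E(Y_{V}(u,z_{1})Y_{V}(v,z_{2})\one)\big).\label{phi-s}
\end{align}
We use Theorem 1.4 of \cite{H2} in the following form: {\it $H^{2}_{\half}(V,W)$
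is in bijection with the set of equivalence classes of square-zero extensions
that have a section, and the cocycles in the class of $\Lambda$ are exactly
the $\Phi_{s}$.} The existence of a section is implicit in \cite{H2}. It is not
automatic: the commutative algebra $\C[\xi,t]/(t^{2})$, with $\xi$ of weight
$1$, $t$ of weight $0$ and $T=t\xi^{2}\partial_{\xi}$, has no section over
$\C[\xi]$.

All the other second cohomologies have the following description.

\begin{thm}\label{second}
The natural maps
$$H^{2}_{\infty}(V,W)=H^{2}_{2}(V,W)\to H^{2}_{1}(V,W)\to H^{2}_{\half}(V,W)$$
are injective. The space $H^{2}_{1}(V,W)$ classifies the square-zero extensions
that have a $2$-local section, and $H^{2}_{\infty}(V,W)$ classifies those that
have a $3$-local section. A $3$-local section satisfies
\eqref{local-section} for all $A$, with a single function $N$.
\end{thm}

A vertex operator algebra is {\it of CFT type} if $V_{(0)}=\C\one$ and
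$V_{(n)}=0$ for $n<0$. For these algebras the auxiliary space $H^{2}_{\half}$
can be dispensed with. No simplicity or finite generation is needed.

\begin{thm}\label{cft}
If $V$ is a vertex operator algebra of CFT type, then every square-zero
extension of $V$ has a $2$-local section. Hence
$H^{2}_{1}(V,W)=H^{2}_{\half}(V,W)$ classifies all square-zero extensions of
$V$ by $W$.
\end{thm}

By Theorem 1.7 of \cite{H2}, the first order deformations of such an algebra
are then classified by $H^{2}_{1}(V,V)$.

It is natural to ask whether all the second cohomologies agree, as the first
ones do. They do not. The next theorem shows that $m\ge 2$ in Theorem
\ref{stable} cannot be weakened, that Theorem \ref{cft} fails for general
grading-restricted vertex algebras, and that $H^{2}_{1}$ cannot be replaced
there by $H^{2}_{2}$.

\begin{thm}\label{examples}
\begin{enumerate}
\item There is a grading-restricted vertex algebra $V$ such that
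$H^{2}_{1}(V,V)\ne H^{2}_{\half}(V,V)$.
\item There is a vertex operator algebra $V$ of CFT type such that
$H^{2}_{2}(V,V)\ne H^{2}_{1}(V,V)$.
\end{enumerate}
In each case a class outside the smaller space is given by a family
$Y_{V}+t\Psi$ which satisfies the axioms exactly for every $t\in\C$.
\end{thm}

In particular, the theorem of Kovalchuk and Qi does not extend to all vertex
operator algebras. Our examples are not simple, and we do not know whether
$H^{2}_{\infty}=H^{2}_{1}$ for simple vertex operator algebras of CFT type.

Sections 2, 3, 4 and 5 contain the proofs of Theorems \ref{stable},
\ref{second}, \ref{cft} and \ref{examples}, in that order. Standard facts on
vertex algebras are taken from \cite{FHL} and \cite{LL}.

\section{Cohomologies and composability}

This section is devoted to Theorem \ref{stable}. We begin by writing the
composability condition in terms of formal series.

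An {\it $n$-cochain} is a linear map $\Phi$ from $V^{\otimes n}$ to the
$\overline{W}$-valued rational functions of $z_{1},\dots,z_{n}$ with poles only
at $z_{i}=z_{j}$, having the $L(-1)$-derivative and $L(0)$-conjugation
properties. A {\it type} is a sequence $\bl=(l_{1},\dots,l_{n})$ of positive
integers, and its {\it excess} is $\sum_{i}(l_{i}-1)$. Let $A$ be a disjoint
union of {\it blocks} $A_{1},\dots,A_{n}$ with $|A_{i}|=l_{i}$, and let
$u_{a}\in V$ for $a\in A$. Write $z_{a}=\zeta_{i}+y_{a}$ for $a\in A_{i}$, and put
$$\Phi_{A}=\Phi(X_{A_{1}}(y),\dots,X_{A_{n}}(y);\zeta_{1},\dots,\zeta_{n}).$$
For $w'\in W'$, the series $p_{A}\langle w',\Phi_{A}\rangle$ is a power series
in the $y_{a}$ whose coefficients are rational functions of the $\zeta_{i}$.

We call $\Phi$ {\it rational of type $\bl$} (with bound $N$) if these
coefficients are polynomials for all $u_{a}$ and $w'$. In that case
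$p_{A}\langle w',\Phi_{A}\rangle$ is a polynomial by the $L(0)$-conjugation
property, and it depends only on the $z_{a}$ by the $L(-1)$-derivative
property. So we obtain a power series $F_{A}=p_{A}\Phi_{A}\in W[[z]]$.
Equivalently, $\langle w',\Phi_{A}\rangle$ converges, when
$|y_{a}|+|y_{b}|<|\zeta_{i}-\zeta_{j}|$ for $a\in A_{i}$, $b\in A_{j}$ and
$i\ne j$, to a rational function whose only poles are at $z_{a}=z_{b}$, of
order at most $N(u_{a},u_{b})$.

A power series $F\in W[[z_{a}:a\in A]]$ is {\it local} (for $N$ and the
$u_{a}$) if
$$\prod_{a\in A}(x-z_{a})^{N(u,u_{a})}\,Y_{W}(u,x)F\in W[[x,z]]
\qquad\mbox{for all }u\in V.$$
If $q$ is a nonzero polynomial in the $z_{a}$, then $qF$ is local exactly when
$F$ is, as one sees from the negative powers of $x$. Rationality and locality
are preserved when $N$ is enlarged.

\begin{lemma}\label{outer}
Suppose that $F$ is local, and let $u_{b}\in V$ for $b$ in a further finite
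set $A_{0}$. Then
\begin{equation}\label{outer-series}
p_{A_{0}}\prod_{b\in A_{0},\,a\in A}(z_{b}-z_{a})^{N(u_{b},u_{a})}
\prod_{b\in A_{0}}Y_{W}(u_{b},z_{b})\;F
\end{equation}
is a power series, and it is local.
\end{lemma}
\begin{proof}
Because of the factor $p_{A_{0}}$, the vertex operators can be permuted.
Placing $Y_{W}(u_{b},z_{b})$ next to $F$ shows that no negative power of
$z_{b}$ occurs. Locality is the same assertion with one more element in $A_{0}$.
\end{proof}

Locality therefore accounts for any number of vertex operators applied to the
values of a cochain, and composability takes the following form.

\begin{defn}\label{composable}
{\rm A cochain $\Phi$ is {\it composable with $m$ vertex operators} if, for
some locality function, it is rational of every type of excess at most $m$,
and the series $F_{A}$ are local for every type of excess at most $m-1$.}
\end{defn}

As in \cite{Q2} and \cite{HQ}, the $m$ operators may be divided between the
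arguments and the value of $\Phi$. In \cite{H1} only the two undivided cases
are listed. Remark \ref{readings} shows that the cohomologies are the same.
The space $C^{n}_{m}(V,W)$ consists of the cochains of Definition
\ref{composable} that satisfy the shuffle identities of \cite{H1}. These
identities play no role in this section. The $0$-cochains do not depend on $m$.

If $\Phi$ is composable with one vertex operator, we have $(n+1)$-cochains
whose values at $(v_{0},\dots,v_{n};z_{0},\dots,z_{n})$ are
\begin{align*}
\Phi^{+}&=E\big(Y_{W}(v_{0},z_{0})\Phi(v_{1},\dots,v_{n};z_{1},\dots,z_{n})\big),\\
\Phi^{-}&=E\big(Y_{W}(v_{n},z_{n})\Phi(v_{0},\dots,v_{n-1};z_{0},\dots,z_{n-1})\big),\\
\Phi^{(i)}&=E\big(\Phi(\dots,Y_{V}(v_{i-1},z_{i-1}-z_{i})v_{i},\dots;
z_{0},\dots,\widehat{z_{i-1}},\dots,z_{n})\big).
\end{align*}
The coboundary is
\begin{equation}\label{delta}
\delta\Phi=\Phi^{+}+\sum_{i=1}^{n}(-1)^{i}\Phi^{(i)}+(-1)^{n+1}\Phi^{-}.
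\end{equation}

\begin{lemma}\label{faces}
Let $\Phi$ be composable with one vertex operator.
\begin{enumerate}
\item If $\Phi$ is rational of type $(l_{0},\dots,l_{i-1}+l_{i},\dots,l_{n})$,
then $\Phi^{(i)}$ is rational of type $(l_{0},\dots,l_{n})$.
\item If $\Phi$ is rational of type $\bl$, the following are equivalent:
{\rm (a)} the series $F_{A}$ of type $\bl$ are local; {\rm (b)} $\Phi^{+}$ is
rational of type $(l_{0},\bl)$ for all $l_{0}$; {\rm (c)} $\Phi^{+}$ is
rational of type $(1,\bl)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Take the rational function given by $\Phi$ with the merged block
$A_{i-1}\sqcup A_{i}$, and expand it with respect to the blocks
$A_{0},\dots,A_{n}$. We claim that the result is $\Phi^{(i)}_{A}$. The
coefficients of both series are rational in the $\zeta_{j}$, so we may compare
them after expanding in $\zeta_{i-1}-\zeta_{i}$. By associativity in $V$, both
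series then become
$$\Phi\big(\dots,Y_{V}(X_{A_{i-1}}(y),\zeta_{i-1}-\zeta_{i})X_{A_{i}}(y),\dots\big).$$

2. For $w\in W$, associativity says that the substitution
$z_{b}=\zeta_{0}+y_{b}$ turns $p_{A_{0}}\prod_{b}Y_{W}(u_{b},z_{b})w$ into
$Y_{W}(p_{A_{0}}X_{A_{0}}(y),\zeta_{0})w$. Apply this to the coefficients of
$F_{A}$. It follows that $p_{A_{0}\sqcup A}\Phi^{+}_{A_{0}\sqcup A}$, with its
coefficients expanded for large $\zeta_{0}$, is the series
\eqref{outer-series} for $F=F_{A}$. So (a) implies (b) by Lemma \ref{outer}.
Clearly (b) implies (c). The same identity with $A_{0}=\{b\}$ and $y_{b}=0$
shows that (c) implies (a).
\end{proof}

The main step is the next lemma. It rests on the requirement that the order of
a pole be bounded in terms of two vectors only. Qi \cite{Q1} used a requirement
of this kind to pass from two vertex operators to many for meromorphic
open-string vertex algebras.

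\begin{lemma}\label{key}
A cochain which is rational of every type of excess at most $2$, with bound
$N$, is rational of every type, with the same bound.
\end{lemma}
\begin{proof}
We use induction on the excess, which we assume to be at least $3$. Put
$G=p_{A}\langle w',\Phi_{A}\rangle$. By a {\it pair} we mean a two-element
subset of a block. For a pair $B=\{a,b\}$, substitute $y_{a}=y_{b}+t$ and write
$G=\sum_{k\ge 0}G^{B}_{k}t^{k}$.

By associativity, $G^{B}_{k}$ is a finite sum of terms
$q\,p_{A\setminus B}\langle w',\Phi_{A\setminus\{a\}}\rangle$, where $q$ is a
polynomial in the $z_{c}$ and $u_{b}$ is replaced by a coefficient of
$Y_{V}(u_{a},t)u_{b}$. The induction hypothesis gives:
\begin{itemize}
\item[$(*)$] $G^{B}_{k}$ is the expansion of a rational function $g^{B}_{k}$
whose denominator is a product of factors $z_{b}-z_{c}$ with $c\notin B$.
\end{itemize}
If $c$ is in the block of $B$, there is no pole at $z_{b}=z_{c}$, because
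$G^{B}_{k}$ is a power series in $y_{b}$ and $y_{c}$.

Call a block large if it has at least two elements. Choose $B$ in a large block
of smallest size, and let $c$ lie outside this block. Then there is a pair
$B'=\{a',b'\}$ disjoint from $B\cup\{c\}$. Indeed, if there is just one large
block, it has at least four elements. If there are exactly two, the one not
containing $B$ has at least three elements. If there are more, one of them
misses $B\cup\{c\}$.

Substitute both $y_{a}=y_{b}+t$ and $y_{a'}=y_{b'}+t'$ in $G$, and take the
coefficient of $t^{k}t'^{\,j}$. We find that the $j$-th Taylor coefficient of
$g^{B}_{k}$ along $z_{a'}=z_{b'}$ equals the $k$-th Taylor coefficient of
$g^{B'}_{j}$ along $z_{a}=z_{b}$. By $(*)$ for $B'$, the latter has poles only
on hyperplanes $z_{b'}=z_{d}$, and $z_{b}=z_{c}$ is not one of them. Suppose
that $g^{B}_{k}$ had a pole of order $r>0$ at $z_{b}=z_{c}$. The restriction of
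$(z_{b}-z_{c})^{r}g^{B}_{k}$ to $z_{b}=z_{c}$ would then be a nonzero rational
function with zero Taylor series along $z_{a'}=z_{b'}$, which is impossible.
Hence every $g^{B}_{k}$ is a polynomial, and the coefficients of $G$ are
polynomials in the $\zeta_{i}$.
\end{proof}

\begin{prop}\label{rotation}
Let $r\in\N$, and let $\Phi$ be composable with one vertex operator. Assume
that $\Phi$ is rational of every type of excess at most $r+1$, and that
$\delta\Phi$ is rational of every type of excess at most $r$. Then $\Phi$ is
composable with $r+1$ vertex operators.
\end{prop}
\begin{proof}
Consider only types $(l_{0},\dots,l_{n})$ of excess at most $r$, and let
$\Sigma$ be the set of those for which $\Phi^{+}$ is rational. By \eqref{delta}
and Lemma \ref{faces}(1), $\Phi^{+}+(-1)^{n+1}\Phi^{-}$ is rational of all the
types considered. Since $\Phi^{-}$ is obtained from $\Phi^{+}$ by a cyclic
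permutation of the arguments, $\Sigma$ is invariant under cyclic permutations.
It contains $(1,\dots,1)$. By Lemma \ref{faces}(2), it contains $(l_{0},\bl)$
whenever it contains $(1,\bl)$. Induction on the number of entries greater than
$1$ shows that $\Sigma$ contains all the types considered. The required
locality now follows from Lemma \ref{faces}(2).
\end{proof}

\begin{rema}\label{readings}
{\rm The undivided conditions of \cite{H1} amount to rationality in excess at
most $m$ and locality in excess $0$. By Proposition \ref{rotation}, a cochain
satisfying them satisfies Definition \ref{composable} as soon as its coboundary
is rational in excess at most $m-1$. So the two conventions give the same
cocycles, and the same coboundaries among these cocycles.}
\end{rema}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $\Phi\in C^{n}_{3}(V,W)$. By Lemma \ref{faces}(2), $\Phi^{+}$ is rational of
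every type of excess at most $2$. By Lemma \ref{key}, both $\Phi$ and
$\Phi^{+}$ are rational of every type. Lemma \ref{faces}(2) then shows that all
the $F_{A}$ are local. Thus $C^{n}_{3}(V,W)=C^{n}_{\infty}(V,W)$.

Next, Lemma \ref{key} and Proposition \ref{rotation} give
\begin{equation}\label{relative}
\Phi\in C^{n}_{2}(V,W),\ \ \delta\Phi\in C^{n+1}_{\infty}(V,W)
\quad\Longrightarrow\quad\Phi\in C^{n}_{\infty}(V,W).
\end{equation}
So for $m\ge 2$ the cocycles in $C^{n}_{m}(V,W)$ lie in $C^{n}_{\infty}(V,W)$,
while $C^{n-1}_{m+1}(V,W)=C^{n-1}_{\infty}(V,W)$. Hence
$H^{n}_{m}(V,W)=H^{n}_{\infty}(V,W)$. Finally, if an element of
$C^{n}_{\infty}(V,W)$ equals $\delta\Psi$ with $\Psi\in C^{n-1}_{2}(V,W)$, then
$\Psi\in C^{n-1}_{\infty}(V,W)$ by \eqref{relative}. This is the injectivity
for $m=1$.
\end{proof}

\section{Second cohomologies and local sections}

We now turn to Theorem \ref{second}.

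The $1$-cochains are the maps $v\mapsto e^{zT}\phi(v)$, where $\phi:V\to W$
preserves weights and commutes with $T$. We denote such a cochain by $\phi$ as
well. It is rational of every type and composable with one vertex operator. We
have $\Phi_{s+\phi}=\Phi_{s}+\delta\phi$, and the cocycles that vanish in
$H^{2}_{\half}(V,W)$ are the $\delta\phi$. If $\delta\phi\in C^{2}_{1}(V,W)$,
then $\phi\in C^{1}_{2}(V,W)$ by Proposition \ref{rotation} with $r=1$. So
$H^{2}_{1}(V,W)\to H^{2}_{\half}(V,W)$ is injective. In view of Theorem
\ref{stable}, it remains to prove the following.

\begin{lemma}
For $m=1,2$, the cocycle $\Phi_{s}$ is composable with $m$ vertex operators if
and only if $s$ is $(m+1)$-local. If this holds for $m=2$, then
\eqref{local-section} holds for all $A$ with a single $N$.
\end{lemma}
\begin{proof}
Write $\Phi=\Phi_{s}$. We take all locality functions so large that
$x^{N(u,v)}Y_{\Lambda}(s(u),x)s(v)$ is a power series. Lemma \ref{outer} then
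holds in $\Lambda$ for the operators $Y_{\Lambda}(s(u),x)$, with the same proof.

The second term of \eqref{phi-s} is rational of every type, the associated
series being $s(p_{A}X_{A})$. Evaluate the first term on blocks $\{0\}$ and
$A$, and expand for large $z_{0}$. The result is
$Y_{\Lambda}(s(u_{0}),z_{0})s(X_{A})$. Hence $\Phi$ is rational of type $(1,k)$
with bound $N$ if and only if \eqref{local-section} holds for $|A|=k$. This
proves the ``only if'' part. Together with Lemma \ref{key}, it also proves the
last assertion.

Conversely, let $s$ be $(m+1)$-local. Since $\Phi$ is symmetric, it is rational
of the types $(1,k)$ and $(k,1)$ for $k\le m+1$. The associated series is
$$p_{\{0\}\sqcup A}\big(Y_{\Lambda}(s(u_{0}),z_{0})s(X_{A})-s(X_{\{0\}\sqcup A})\big),
\qquad |A|=k.$$
For $k\le m$ it is local, by Lemma \ref{outer} and the hypothesis. This settles
the case $m=1$.

For $m=2$, only rationality of type $(2,2)$ is missing. The cocycle identity is
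$\Phi^{(1)}=\Phi^{+}+\Phi^{(2)}-\Phi^{-}$. By Lemma \ref{faces}, $\Phi^{+}$ is
rational of the types $(1,1,2)$ and $(2,1,1)$, and $\Phi^{(2)}$ is rational of
type $(1,1,2)$. So $\Phi^{(1)}$ is rational of type $(1,1,2)$. Expand the
resulting rational function with its first two variables near $\zeta_{1}$ and
its last two near $\zeta_{2}$. By the definition of $\Phi^{(1)}$, this expansion
is the series $\Phi_{A}$ of type $(2,2)$.
\end{proof}

\section{Square-zero extensions and the Virasoro algebra}

Here we prove Theorem \ref{cft}. We show that, in high weights, the
coefficients of the products $Y(u,z)v$ satisfy only evident linear relations
modulo $TV$. A section can then be prescribed on these coefficients.

Let $V$ be of CFT type and write $Y=Y_{V}$. For $h\ge 1$, put
$Q_{h}=\{v\in V_{(h)}:L(1)v\in\C\one\}$. The Casimir operator
$C=L(0)^{2}-L(0)-L(-1)L(1)$ acts on $\C[T]Q_{h}$ as $h(h-1)$, and these numbers
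are distinct. As $V/\C\one$ has positive integral weights, it is a direct sum
of irreducible Verma modules for $\mathfrak{sl}_{2}$. Thus
$$V=\C\one\oplus\bigoplus_{h\ge 1}\C[T]\otimes Q_{h},\qquad \ker T=\C\one.$$
Let $V^{l}=\C\one\oplus\bigoplus_{h\le l}\C[T]Q_{h}$.

Fix $1\le h\le h'\le l$. Let $e_{h}$ be the Lagrange polynomial with
$e_{h}(g(g-1))=\delta_{gh}$ for $1\le g\le l$. For $i\ge 0$, put
$$D_{i}=e_{h}(C)L(i-1)e_{h}(C),\qquad D'_{i}=e_{h'}(C)L(i-1)e_{h'}(C).$$
Then $D_{i}$ kills $\one$ and every $Q_{g}$ with $g\le l$, $g\ne h$. For
$u\in Q_{h}$,
\begin{equation}\label{D}
D_{0}u=Tu,\qquad D_{1}u=hu,\qquad D_{i}u\in\C\one\ \ (i\ge 2).
\end{equation}
The same holds for $D'_{i}$ and $h'$. Write $[M]_{d}=M(M-1)\cdots(M-d+1)$. The
operators in the next lemma are relatives of the ``differentiators'' of Billig
and Futorny \cite{BF}.

\begin{lemma}\label{theta}
For every sufficiently large integer $M$ there is an operator $\Theta_{M}$ on
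$V$, of weight $2-M$ and commuting with $T$, such that
\begin{align}
\Theta_{M}Y(u,z)v=\sum_{i,j\ge 0}&\frac{(-1)^{j}[M]_{i+j}}{i!\,j!}\,z^{M-i-j}\nonumber\\
&\cdot\big(Y(D_{i}u,z)D'_{j}v+(-1)^{M}Y(D'_{i}u,z)D_{j}v\big)\label{theta-formula}
\end{align}
for $u,v$ of weights at most $l$. In particular, $\Theta_{M}V^{l}=0$.
\end{lemma}
\begin{proof}
Define $L_{G}$ for $G\in\C[x_{1},\dots,x_{r}]$ by linearity, sending
$x_{1}^{j_{1}}\cdots x_{r}^{j_{r}}$ to $L(j_{1}-1)\cdots L(j_{r}-1)$. If $G$ is
homogeneous of degree $d$, then $L_{G}$ has weight $r-d$. If $G$ is translation
invariant, then $L_{G}$ commutes with $T$. For $I\subseteq\{1,\dots,r\}$, let
$\chi_{I}\in\C^{r}$ be the characteristic vector of $I$. The commutator formula
gives
\begin{equation}\label{ward}
L_{G}Y(u,z)v=\sum_{I}\sum_{\mathbf{j}\in\N^{r}}
\frac{\partial^{\mathbf{j}}G(z\chi_{I})}{\mathbf{j}!}\,
Y\Big(\prod_{i\in I}L(j_{i}-1)u,z\Big)\prod_{i\notin I}L(j_{i}-1)v,
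\end{equation}
with the products taken in increasing order of $i$. As $V$ has no negative
weights, only derivatives of total order less than $k=r+2l+1$ contribute.

By linearity, we may replace $D_{i}$ and $D'_{i}$ by
$C^{\alpha}L(i-1)C^{\beta}$ and $C^{\alpha'}L(i-1)C^{\beta'}$. Note that
$C=L_{-(x_{1}-x_{2})^{2}/2}$. So $D_{i}D'_{j}=L_{\gamma x^{i}y^{j}}$, where the
variables belonging to $D_{i}$ are indexed by an initial segment $I_{0}$, $x$
is one of them, $y$ is one of the others, and $\gamma$ has one factor
$-(x_{p}-x_{p+1})^{2}/2$ for each $C$. The degree of $\gamma$ is $r-2$, and
$\gamma$ is invariant under translation of either group of variables.

In the ring of polynomial functions on $\C^{r}/\C(1,\dots,1)$, let
$\mathfrak{p}_{I}$ be the ideal of $\C\chi_{I}$. We have
$\mathfrak{p}_{I_{0}}=\mathfrak{p}_{I_{0}^{c}}$. For every other $I$, the
subspace $\C\chi_{I}$ meets $\C\chi_{I_{0}}$ only at the origin. By the
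Nullstellensatz, for some $M_{0}$ there is a homogeneous polynomial $B$ of
degree $M_{0}$ with
$$B\equiv(x-y)^{M_{0}}\bmod\mathfrak{p}_{I_{0}}^{k},\qquad
B\in\mathfrak{p}_{I}^{k}\quad(I\ne I_{0},I_{0}^{c}).$$
For $M\ge M_{0}$, let $\Theta_{M}=L_{G}$ with $G=\gamma B(x-y)^{M-M_{0}}$. Only
$I_{0}$ and $I_{0}^{c}$ contribute to \eqref{ward}, and for these sets $G$ may be
replaced by $\gamma(x-y)^{M}$. Its Taylor series at the two points are
$\gamma(z+x-y)^{M}$ and $(-1)^{M}\gamma(z+y-x)^{M}$. This gives
\eqref{theta-formula}. For the last assertion, take $u=\one$.
\end{proof}

For $t=\sum u\otimes v\in Q_{h}\otimes Q_{h'}$, write $Y(t,z)=\sum Y(u,z)v$. Let
$\pi_{n}(t)\in V/TV$ be the class of its coefficient of weight $n$, which is the
coefficient of $z^{n-h-h'}$.

\begin{lemma}\label{kernel}
If $\pi_{n}(t)=0$ for all large $n$, then $Y(t,z)=Tv'+e^{zT}Tu'$ for some
$u'\in Q_{h}$ and $v'\in Q_{h'}$. In particular, $\pi_{n}(t)=0$ for all $n$.
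\end{lemma}
\begin{proof}
Choose $l\ge h'$ such that $\pi_{n}(t)=0$ for $n>l$. We have
$$L(1)Y(t,z)\equiv(z^{2}\partial_{z}+2hz)Y(t,z)\mod V^{l}((z)).$$
Suppose that $Y(t,z)$ has a coefficient outside $V^{l}$, and let $y$ be the one
of lowest weight. Then $L(1)y\in V^{l}$. Also $y\in TV$, since the weight of
$y$ exceeds $l$. But in $V/V^{l}$ the kernel of $L(1)$ meets the image of $T$
trivially, a contradiction.

Hence $\Theta_{M}Y(t,z)=0$ for all large even $M$. The second summand in
\eqref{theta-formula} is zero if $h<h'$, and it equals the first if $h=h'$. The
polynomials $[M]_{d}$ are linearly independent, so the coefficient of $[M]_{2}$
vanishes. That is,
$$2hh'\,Y(t,z)=\sum\big(Y(D_{2}u,z)Tv+Y(Tu,z)D'_{2}v\big).$$
The lemma follows from \eqref{D}.
\end{proof}

We call the spaces $Q_{h}\otimes Q_{h'}$ with $h<h'$, $S^{2}Q_{h'}$ and
$\bigwedge^{2}Q_{h'}$ the {\it components of level $h'$}. All integers $n$ are
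called {\it admissible} for a component of the first kind, the even ones for
the second kind, and the odd ones for the third. By skew-symmetry, $\pi_{n}$
vanishes on a component if $n$ is not admissible for it. In each component $Q$,
let $K(Q)$ be the subspace of elements satisfying the hypothesis of Lemma
\ref{kernel}, and choose a basis of a complement of $K(Q)$. Let $\mathcal{B}$
be the union of these bases.

\begin{lemma}\label{independent}
For every $l$ there is an $n_{l}$ with the following property. If $n\ge n_{l}$,
then the classes $\pi_{n}(t)$ are linearly independent, where $t$ runs over the
elements of $\mathcal{B}$ of level at most $l$ for which $n$ is admissible.
\end{lemma}
\begin{proof}
We have $Y(Tu,z)v=\partial_{z}Y(u,z)v$, and
$Y(u,z)Tv\equiv-\partial_{z}Y(u,z)v$ modulo $TV$. For $u\in Q_{h}$ and
$v\in Q_{h'}$, the terms of \eqref{theta-formula} with $i\ge 2$ or $j\ge 2$
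have coefficients in $V^{l}$, so they vanish modulo $TV$ in weights above $l$.
Let $d\ge 2l$ and $k=d-h-h'$. For $t\in Q_{h}\otimes Q_{h'}$ we obtain
\begin{equation}\label{shift}
\Theta_{M}\pi_{d+M-2}(t)=-\kappa\big(k(k-1)+(h+h')Mk+hh'M(M-1)\big)\pi_{d}(t),
\end{equation}
where $\kappa=1$ if $h<h'$ and $\kappa=1+(-1)^{M}$ if $h=h'$. The bracket is
positive, since $k\ge 0$. On every other component of level at most $l$, the
left-hand side of \eqref{shift} is zero.

By Lemma \ref{kernel} and finite dimensionality, there is a $d_{0}$ such that,
for each component $Q$ of level at most $l$, the space $K(Q)$ is the common
kernel of the $\pi_{d}$ with $d$ admissible and $2l\le d\le d_{0}$. Let $n$ be
much larger than $d_{0}$. Suppose that $\sum_{Q}\pi_{n}(t_{Q})=0$, where
$t_{Q}\in Q$ and $Q$ runs over the components of level at most $l$ for which
$n$ is admissible. There is one such $Q$ for each pair $h\le h'$. For this pair
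and an admissible $d$ as above, apply $\Theta_{M}$ with $M=n-d+2$. This $M$ is
even if $h=h'$, so \eqref{shift} gives $\pi_{d}(t_{Q})=0$. Therefore
$t_{Q}\in K(Q)$ for every $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cft}]
We may assume that the $n_{l}$ are strictly increasing and that $n_{l}>l$. Let
$\Lambda$ be a square-zero extension of $V$ by $W$. We construct $s$ on
$V_{(n)}$ by induction on $n$, starting with $s(\one)=\one$.

When $n$ reaches $n_{l}$, we first attach a series $G_{t}$ to each
$t\in\mathcal{B}$ of level $l$. Let $P_{t}(z)\in W[z,z^{-1}]$ be the sum of the
terms of weight less than $n_{l}$ in
$s(Y(t,z))-Y_{\Lambda}((s\otimes s)t,z)$. These terms are already defined. Put
$$G_{t}(z)=Y_{\Lambda}((s\otimes s)t,z)+
\begin{cases}P_{t}(z)&\mbox{if }h<h',\\
\frac{1}{2}\big(P_{t}(z)+\epsilon e^{zT}P_{t}(-z)\big)&\mbox{if }h=h',\end{cases}$$
where $\epsilon=1$ for symmetric $t$ and $\epsilon=-1$ for antisymmetric $t$.
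When $h=h'$, the series $Y(t,z)$, $Y_{\Lambda}((s\otimes s)t,z)$ and $G_{t}(z)$
all satisfy
\begin{equation}\label{skew}
F(z)=\epsilon e^{zT}F(-z),
\end{equation}
and $P_{t}$ satisfies it in weights less than $n_{l}$. So in both cases $G_{t}$
is a lift of $Y(t,z)$ which agrees with $s(Y(t,z))$ in weights less than $n_{l}$.

Now we define $s$ on $V_{(n)}$. Put $s(Tv)=Ts(v)$ for $v\in V_{(n-1)}$; this is
well defined because $\ker T=\C\one$. For each $t$ such that $G_{t}$ has been
defined and $n$ is admissible, send the weight $n$ coefficient of $Y(t,z)$ to
that of $G_{t}$. These assignments are consistent by Lemma \ref{independent}.
Extend them to a linear lift of $V_{(n)}$. If $n$ is not admissible for $t$,
then \eqref{skew} and the agreement in lower weights show that the weight $n$
coefficient of $s(Y(t,z))-G_{t}$ equals its own negative, so it is zero. We
obtain a section with $s(Y(t,z))=G_{t}(z)$ for all $t\in\mathcal{B}$.

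Let $u\in Q_{h}$ and $v\in Q_{h'}$ with $h\le h'$. By the formula for $G_{t}$
and Lemma \ref{kernel}, $s(Y(u,z)v)$ is a finite sum of series
$z^{j}Y_{\Lambda}(\alpha,z)\beta$, where $\alpha$ has weight at most $n_{h}$
and $\beta$ has weight at most $n_{h'}$. Applying $e^{z_{2}T}$, we see that
$s(E(Y(u,z_{1})Y(v,z_{2})\one))$ is a finite sum of terms
$$(z_{1}-z_{2})^{j}E\big(Y_{\Lambda}(\alpha,z_{1})Y_{\Lambda}(\beta,z_{2})\one\big).$$
The weights of $\Lambda$ are bounded below. So for $u_{0}\in V$, the order of
locality of $s(u_{0})$ with $\alpha$ is bounded in terms of $u_{0}$ and $h$
alone, and that with $\beta$ in terms of $u_{0}$ and $h'$ alone. This is
\eqref{local-section} for the pair $u,v$. The case $h>h'$ follows by symmetry,
and the case in which $u$ or $v$ is $\one$ is immediate. Applying $T$ to $u$ or
$v$ differentiates the series and raises the corresponding bound by one. For a
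general vector, take the largest bound for its constituents $T^{i}q$ with
$q\in Q_{h}$. Hence $s$ is $2$-local, and Theorem \ref{second} gives the
remaining assertion.
\end{proof}

\section{First order deformations without local sections}

Finally we prove Theorem \ref{examples}. Both examples come from extensions of
modules.

Let $U$ be a grading-restricted vertex algebra, and let
$0\to K\to\widetilde{M}\to M\to 0$ be an exact sequence of $U$-modules with
positive weights in which $M$ is free over $\C[T]$. Choose a weight-preserving
splitting $\widetilde{M}=M\oplus K$ which commutes with $T$. Multiplying the
component of the action from $M$ to $K$ by $t$ gives a module
$\widetilde{M}_{t}$. The split square-zero extensions
$U\oplus\widetilde{M}_{t}$ form a family of grading-restricted vertex algebras
with vertex operator maps $Y_{V}+t\Psi$, where $V=U\oplus M\oplus K$ is the
member at $t=0$. Let $\Lambda=V\oplus tV$, with $t^{2}=0$, be the corresponding
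square-zero extension of $V$ by $V$. The inclusion of $V$ is a section, so
$\Lambda$ defines a class in $H^{2}_{\half}(V,V)$.

\begin{lemma}\label{reduce}
Let $\rho:\Lambda\to M\oplus tK\simeq\widetilde{M}$ be the projection along
$U\oplus tU\oplus tM\oplus K$. For every section $s$, the map
$\sigma=\rho s|_{M}$ is a weight-preserving right inverse of
$\widetilde{M}\to M$, and
$$\rho\big(Y_{\Lambda}(s(u),x)s(m)\big)=Y_{\widetilde{M}}(u,x)\sigma(m)
\qquad(u\in U,\ m\in M).$$
\end{lemma}
\begin{proof}
The map $\rho$ is a homomorphism of modules over the subalgebra $U$ of
$\Lambda$. Write $s=1+t\phi$. Then $\sigma(m)\in m+tK$. Moreover
$Y_{\Lambda}(t\phi(u),x)s(m)=tY_{V}(\phi(u),x)m$ has coefficients in $tM$, and
so it is killed by $\rho$.
\end{proof}

Let $\mathfrak{n}$ be the Lie algebra with basis $a,b,c$ in which $[b,a]=c$ and
$c$ is central. Let $U_{0}$ be its affine vertex algebra for the zero form.
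Thus $[b(m),a(n)]=c(m+n)$, and all other pairs of modes commute. Give $a$, $b$,
$c$ the degrees $(1,0)$, $(0,1)$, $(1,1)$, and let $U_{0}^{+}$ be the ideal
spanned by the vectors of nonzero degree.

The quotient of $U_{0}$ by the ideal generated by $b$ and $c$ is the polynomial
algebra $S=\C[a(-1),a(-2),\dots]=\bigoplus_{k}S_{k}$. Pairing with
$Y(a,z_{1})\cdots Y(a,z_{k})\one$ identifies the graded dual of $S_{k}$ with
the symmetric polynomials in $z_{1},\dots,z_{k}$. Suppose that we are given
graded subspaces $I_{k}$ of these polynomials, for $k\ge 1$, such that $I_{k}$
is stable under $\sum_{i}\partial_{z_{i}}$ and contains the coefficients of the
powers of $z_{k+1}$ in all elements of $I_{k+1}$. Then
$$\overline{S}=\bigoplus_{k\ge 1}S_{k}/I_{k}^{\perp}$$
is a quotient module of $U_{0}^{+}$. Let
$Z_{k}\in\overline{S}[[z_{1},\dots,z_{k}]]$ be the image of
$Y(a,z_{1})\cdots Y(a,z_{k})\one$.

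In both examples we shall have $U\supseteq U_{0}$ and $M\supseteq\overline{S}$.
Then $Z_{k}$ is the series $X_{A}$ of $V$ for the vectors $a,\dots,a,\bar{a}$,
where $\bar{a}\in M$ is the image of $a$. By Lemma \ref{reduce}, if a section
satisfies \eqref{local-section} for $|A|=k$, then
\begin{equation}\label{test}
\prod_{i=1}^{k}(x-z_{i})^{N_{0}}\,Y_{\widetilde{M}}(g,x)\sigma(Z_{k})
\in\widetilde{M}[[x,z]]\qquad(g=b,c),
\end{equation}
where $N_{0}$ is the largest of the numbers $N(g,a)$ and $N(g,\bar{a})$.

\begin{proof}[Proof of Theorem \ref{examples}, Part 1]
Take $I_{1}=\C[z_{1}]$, $I_{2}=\C[z_{1}+z_{2}]$ and $I_{k}=0$ for $k\ge 3$. Put
$U=U_{0}$, $\widetilde{M}=U_{0}^{+}$ and $M=\overline{S}$. Since
$\sum_{i}\partial_{z_{i}}$ maps $I_{k}$ onto itself, $T$ is injective on $M$,
and $M$ is free over $\C[T]$. Let $p\ne 0$ be the image of $a(-1)^{2}\one$ in
$M$. The choice of $I_{2}$ gives $Z_{2}(z,-z)=p$.

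Suppose that $\Lambda$ has a $2$-local section. Put $z_{1}=z$ and $z_{2}=-z$ in
\eqref{test}, and take the coefficient of $z^{2N_{0}}$. We find that
$Y(b,x)\sigma(p)$ is a power series, so $b(0)\sigma(p)=0$. But the component of
$\sigma(p)$ of degree $(2,0)$ must be $a(-1)^{2}\one$, and
$$b(0)a(-1)^{2}\one=2a(-1)c(-1)\one\ne 0.$$
By Theorem \ref{second}, the class of $\Lambda$ is not in $H^{2}_{1}(V,V)$.
\end{proof}

For Part 2, let $\mathfrak{g}$ be the semidirect product of the Virasoro
algebra and the loop algebra of $\mathfrak{n}$, with $[L(m),g(n)]=-ng(m+n)$.
Let $\mathfrak{q}$ be spanned by the loop algebra, the $L(n)$ with $n\ge -1$
and the central element. It acts on $U_{0}$, with $L(n)\one=0$ and with central
charge $1$. Put
$$U=\mathrm{Ind}_{\mathfrak{q}}^{\mathfrak{g}}U_{0},\qquad
\widetilde{M}=\mathrm{Ind}_{\mathfrak{q}}^{\mathfrak{g}}U_{0}^{+}\subset U.$$
Then $U$ is the vacuum module of $\mathfrak{g}$, and it is a vertex operator
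algebra of CFT type. The grading by degrees extends to $U$, with the $L(n)$ in
degree $(0,0)$. The part $\mathcal{V}$ of degree $(0,0)$ is the universal
Virasoro vertex operator algebra of central charge $1$, which is simple.

\begin{lemma}\label{finite}
For $k,R\ge 1$, let $\Omega(k,R)$ be the space of vectors of degree $(k,0)$ in
$U$ that are killed by $b(n)$ and $c(n)$ for all $n\ge R$. Then $\Omega(k,R)$
is finite dimensional.
\end{lemma}
\begin{proof}
Let $L$ be the simple affine vertex operator algebra of $\mathfrak{sl}_{2}$ at
level $1$. Its conformal vector generates a copy of $\mathcal{V}$. We claim that
$L_{R}=\sum_{n\ge R}\mathfrak{sl}_{2}(-n)L$ has finite codimension. Filter $L$
by the number of modes applied to $\one$. Since $Y_{L}(g,z)^{2}=0$ for
nilpotent $g\in\mathfrak{sl}_{2}$, the associated graded space of $L/L_{R}$ is
a quotient of the commutative algebra generated by the spaces
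$\mathfrak{sl}_{2}(-n)$, $1\le n<R$, subject to
$$\Big(\sum_{n=1}^{R-1}g(-n)z^{n-1}\Big)^{2}=0\qquad(g\mbox{ nilpotent}).$$
The coefficients of a nilpotent polynomial are nilpotent, and nilpotent
elements span $\mathfrak{sl}_{2}$. So this algebra is finite dimensional, which
proves the claim. Take orthogonal complements for the nondegenerate invariant
form of $L$. It follows that the vectors of $L$ killed by all
$\mathfrak{sl}_{2}(n)$ with $n\ge R$ have weights bounded by some number $D$.

By the Poincar\'e--Birkhoff--Witt theorem, the space
$P=\bigoplus_{j\ge 1}c(-j)\mathcal{V}$ is the Verma module for the Virasoro
algebra generated by $c$. By the same theorem, the product map
$S\otimes P\to U$ is injective, and the part of $U$ of degree $(k,0)$ is
$S_{k}\mathcal{V}$. Let $g$ be a primary vector of weight $1$ in $U$ or in $L$.
For $y\in\mathcal{V}$, the Virasoro homomorphism defined on $P$ by $c\mapsto g$
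sends $Y(c,x)y=e^{xT}Y(y,-x)c$ to $Y(g,x)y$. So $c(n)y=0$ implies $g(n)y=0$.

Now let $v=\sum_{i}f_{i}y_{i}\in\Omega(k,R)$, where the $f_{i}\in S_{k}$ are
distinct monomials and $y_{i}\in\mathcal{V}$. The modes $c(n)$ commute with
$S$, so $c(n)y_{i}=0$ for $n\ge R$. By the preceding paragraph, $b(R)y_{i}=0$,
and the $y_{i}$ involve only weights at most $D$. Therefore
$$0=b(R)v=\sum_{j\ge 1}\sum_{i}\frac{\partial f_{i}}{\partial a(-j)}\,c(R-j)y_{i}.$$
The terms with $j\le R$ lie in $S\otimes\bigoplus_{q\le D}c(-q)\mathcal{V}$,
because $c(R-j)y_{i}$ has weights at most $D$. For $j>R$, the $j$-th term lies
in $S\otimes c(R-j)\mathcal{V}$. Hence the $j$-th term vanishes for each
$j>R+D$, which means that $v$ does not involve $a(-j)$. So the weights of $v$
are at most $k(R+D)+D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}, Part 2]
By Lemma \ref{finite}, there are positive integers $r_{1}\le r_{2}\le\cdots$
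such that all weights occurring in $\Omega(k,k^{2})$ are less than $r_{k}$. Let
$I_{k}$ consist of the symmetric polynomials divisible by
$$\Delta_{k}=\prod_{1\le i<j\le k}(z_{i}-z_{j})^{2r_{k}}.$$
These spaces satisfy our conditions, since the $r_{k}$ do not decrease. For
$n\ge -1$, the transpose of $L(n)$ is
$f\mapsto\sum_{i}\partial_{z_{i}}(z_{i}^{n+1}f)$, which preserves $I_{k}$. So
$\overline{S}$ is a quotient of $U_{0}^{+}$ as a $\mathfrak{q}$-module, and
$M=\mathrm{Ind}_{\mathfrak{q}}^{\mathfrak{g}}\overline{S}$ is a quotient of the
$U$-module $\widetilde{M}$ which contains $\overline{S}$. The weights of $M$ are
positive, so $M$ is free over $\C[T]$, as at the start of Section 4. The algebra
$V=U\oplus M\oplus K$ is a vertex operator algebra of CFT type. By Theorem
\ref{cft}, the class of $\Lambda$ lies in $H^{2}_{1}(V,V)$.

Suppose that it lies in $H^{2}_{2}(V,V)$. By Theorem \ref{second}, there is a
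section for which \eqref{test} holds for all $k$ with a single $N_{0}$. Fix
$k\ge\max(N_{0},2)$. Every matrix coefficient of $Z_{k}$ is divisible by
$\Delta_{k}$, and one of them equals $\Delta_{k}$. Hence $Z_{k}/\Delta_{k}$ is a
power series with a nonzero constant term $m_{k}\in M$. This vector has degree
$(k,0)$ and weight $k+k(k-1)r_{k}$.

Divide \eqref{test} by $\Delta_{k}$ and put $z_{1}=\cdots=z_{k}=0$. We obtain
$$b(n)\sigma(m_{k})=c(n)\sigma(m_{k})=0\qquad\mbox{for }n\ge kN_{0}.$$
So the component of $\sigma(m_{k})$ of degree $(k,0)$ lies in $\Omega(k,k^{2})$.
It maps to $m_{k}$, so it is nonzero, and its weight is greater than $r_{k}$.
This contradicts the choice of $r_{k}$.
\end{proof}

\end{document}
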